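\documentclass[12pt,reqno]{amsart}
\title{Root numbers and central characters: a Frobenius--Schur trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand\thetheoremx{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\hG{\widehat G}
\newcommand\hT{\widehat T}
\newcommand\prin{\varphi_{\mathrm{prin}}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Or{O}
\DeclareMathOperator\GPin{GPin}
\DeclareMathOperator\Pin{Pin}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
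\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\WD{WD}

\begin{document}
\begin{abstract}
Fix a split semisimple group over a nonarchimedean local field and an irreducible representation~$r$ of its dual group. We determine the root numbers, with respect to~$r$, of the tempered parameters with a given central character. They form a single point, the set $\{\pm1\}$, or the whole unit circle, according as $r$ is orthogonal, symplectic, or not self-dual. Consequently, the root number formula of Gross--Reeder and Schwein characterizes orthogonality. We also extend that formula from tempered to arbitrary parameters, for all reductive groups over all local fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The root number $\omega(V)$ of a Weil--Deligne representation~$V$ of a local field~$k$ is the value of its $\varepsilon$-factor at $s=1/2$. For a ramified character it is a normalized Gauss sum, so no elementary formula can be expected in general. Orthogonal representations are an exception. Deligne \cite{Del76} showed that their root numbers are governed by the obstruction to lifting to the pin group.

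Now let $G$ be a connected reductive $k$-group with center~$Z$, let $\varphi\colon\WD_k\to{}^LG$ be a parameter, and let $r$ be a representation of~${}^LG$. Write $\omega(\varphi,r)=\omega(r\circ\varphi)$. Langlands attached to $\varphi$ a character $\chi_\varphi$ of~$Z(k)$, the expected central character of its $L$-packet. We ask how much $\chi_\varphi$ tells us about $\omega(\varphi,r)$.

Gross and Reeder conjectured an answer for the adjoint representation and discrete parameters, and proved it for split groups \cite[Section~8]{GR10}. Schwein \cite[Theorem~A]{Sch21} proved their conjecture and showed more generally that
\begin{equation}\label{main}
\frac{\omega(\varphi,r)}{\omega(\prin,r)}=\chi_\varphi(z_r)
\end{equation}
whenever $r$ is orthogonal and $\varphi$ is tempered. Here $\prin$ is the principal parameter, and $z_r\in Z(k)$ is the value at~$-1$ of the sum of the positive weights of~$r$, regarded as a cocharacter of~$G$.

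Our first theorem removes the hypothesis on~$\varphi$.

\begin{theoremx}\label{A}
Let $k$ be any local field, $G$ a connected reductive $k$-group, and $r$ an orthogonal representation of~${}^LG$. Then \eqref{main} holds for every parameter~$\varphi$.
\end{theoremx}

Neither $\varphi$ nor $r|_{W_k}$ needs to be bounded or semisimple. Characteristic two, which \cite{Sch21} sets aside, is included. In particular the theorem applies to the Fargues--Scholze parameter of every irreducible smooth representation, a parameter that need not be tempered even for the discrete series. It follows that orthogonal global root numbers of automorphic representations, defined with these parameters, equal~$1$ (Corollary~\ref{reps}).

Our main results concern the hypothesis on~$r$. For split semisimple groups and irreducible~$r$, they answer the question above completely.

\begin{theoremx}\label{B}
Let $k$ be a nonarchimedean local field, $G$ a split semisimple $k$-group, $r$ an irreducible representation of~$\hG$, and $\chi$ a character of~$Z(k)$. Then
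\[
\{\omega(\varphi,r):\varphi\text{ tempered},\ \chi_\varphi=\chi\}=
\begin{cases}
\{\chi(z_r)\}&\text{if $r$ is orthogonal,}\\
\{\pm1\}&\text{if $r$ is symplectic,}\\
\{u\in\CC:|u|=1\}&\text{if $r$ is not self-dual.}
\end{cases}
\]
\end{theoremx}

There is no restriction on the characteristic of~$k$ or on its residue field. Say that a representation $r$ of~${}^LG$ \emph{has central root numbers} over~$k$ if \eqref{main} holds for all tempered~$\varphi$ with some fixed element of $Z(k)$ in place of~$z_r$. Theorem~\ref{B} and its proof give a converse to Schwein's theorem.

\begin{theoremx}\label{C}
Let $G$ be a split reductive group over~$\Z$ and let $r$ be a representation of~$\hG$.
\begin{enumerate}
\item Let $k$ be a nonarchimedean local field. If $r$ is irreducible, then $r$ has central root numbers over~$k$ if and only if $r$ is orthogonal.
\item In general, $r$ has central root numbers over~$\Q_p$ for all sufficiently large~$p$ if and only if $r$ is orthogonal.
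\end{enumerate}
\end{theoremx}

One might hope that part~(1) holds for all local fields and all representations of $L$-groups. Appendix~\ref{app} shows that it fails over $\R$ and~$\CC$, that it fails for reducible~$r$ over every nonarchimedean field, and that it fails for an irreducible representation of the $L$-group of a nonsplit torus. We do not know whether, for nonsplit~$G$ over a nonarchimedean field, a symplectic $r$ that remains irreducible on~$\hG$ can have central root numbers.

Several earlier results are close to ours. Lapid \cite{Lap04} and Lapid--Rallis \cite{LR05} expressed the standard root numbers of symplectic and even orthogonal groups by central characters, using analytic methods. Liu and Shahidi \cite[Appendix~A]{LS26} compared the root number of an orthogonal parameter with that of its infinitesimal parameter. The variation of symplectic root numbers in tensor products underlies the Gan--Gross--Prasad conjectures \cite{GGP12}, and for the standard representation Dalal and Gerbelli-Gauthier \cite{DG24} proved that they equidistribute in automorphic families. The closest precedent we know for Theorem~\ref{C} is Rojas-Le\'on's classification of monomial relations among Gauss sums \cite{RL22}, which builds on work of Katz. It concerns tame characters as the residue field grows, and like our argument it groups weights by the line they span.

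The proof of Theorem~\ref{A} rests on Deligne's theorem, as do the proofs in \cite{GR10,Sch21}. In place of a comparison of cohomology classes we use a lift to the Clifford group. The spinor norm of the lift computes both the root number (Section~\ref{sec:cl}) and the central character (Section~\ref{sec:cc}).

For Theorems \ref{B} and~\ref{C} we use parameters coming from two maximal tori, on which the variation of the root number can be read from conductors. A highly ramified twist lets us change the conductors of the weights on one line while fixing all the others (Section~\ref{sec:cond}). The weights on a line may still cancel each other, so we must find a line where they do not. We find one near the boundary of the weight polytope (Section~\ref{sec:wt}). Section~\ref{sec:syn} completes the proofs.

\subsection{Notational conventions}
Let $W_k$ be the Weil group. Put $\WD_k=W_k\times\SL_2(\CC)$ if $k$ is nonarchimedean and $\WD_k=W_k$ otherwise. Put ${}^LG=\hG\rtimes W_k$. Since ${}^LG$ and~$Z$ depend only on the inner class of~$G$, we take $G$ quasi-split except in Corollary~\ref{reps}.

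Representations of~${}^LG$ are finite-dimensional, continuous, and algebraic on~$\hG$. For split~$G$, a representation of~$\hG$ is extended trivially to~$W_k$. We write $m(\nu)$ for the multiplicity in~$r$ of a character $\nu$ of the pinned maximal torus $\hT\subseteq\hG$.

A \emph{parameter} is a continuous homomorphism $\WD_k\to{}^LG$ over~$W_k$ that is algebraic on~$\SL_2$. It is \emph{tempered} if the projection of $\varphi(W_k)$ to~$\hG$ is bounded. The principal parameter is $w\mapsto1\rtimes w$ on~$W_k$ and the principal homomorphism on~$\SL_2$.

We identify characters of $W_k$ and of~$k^\times$. For nonarchimedean~$k$, let $p$ and~$q$ be the characteristic and order of the residue field, $I$ the inertia group, $\mathrm{Fr}$ a geometric Frobenius element, and $a(\cdot)$ the exponent of the Artin conductor. Let $v\colon W_k\to\Z$ be the unramified homomorphism with $v(\mathrm{Fr})=1$.

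Root numbers are formed with an additive character~$\psi$ and its self-dual measure. In Theorem~\ref{A} and its proof $\psi$ is arbitrary. Elsewhere, for nonarchimedean~$k$, it has conductor zero unless we say otherwise. We use the following standard facts \cite[Sections 3--4]{Tat79}, \cite[Section~2]{GR10}.
\begin{enumerate}
\item[(R1)] The root number is multiplicative in short exact sequences of representations of~$W_k$. It has modulus one on bounded representations.
\item[(R2)] $\omega(V)\,\omega(V^*)=\det V(-1)$.
\item[(R3)] For $\psi$ of conductor zero, unramified representations of~$W_k$ have root number~$1$, and $\omega(V\otimes\eta)=\omega(V)\,\eta(\mathrm{Fr})^{a(V)}$ for every unramified character~$\eta$.
\item[(R4)] If $V=\bigoplus_jV_j\boxtimes\Sym^j$, then $\omega(V)=\omega(V|_{W_k})\prod_j\det(-\mathrm{Fr}\mid V_j^I)^j$.
\end{enumerate}

\section{Clifford lifts}\label{sec:cl}
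In this section we restate Deligne's theorem in terms of the spinor norm and extend it to all continuous orthogonal representations of~$W_k$.

\subsection{The Clifford group}\label{sec:clgp}
Let $(V,Q)$ be a nondegenerate complex quadratic space. In its Clifford algebra, where $x^2=Q(x)$ for $x\in V$, the nonzero scalars and the anisotropic vectors generate a group $\GPin(V)$. Sending an anisotropic vector to its reflection gives a central extension
\[
1\to\CC^\times\to\GPin(V)\to\Or(V)\to1.
\]
The spinor norm $N(x)=x\,x^{\mathrm t}$, where $\mathrm t$ reverses products of vectors, is a character of $\GPin(V)$ that squares scalars. Its kernel $\Pin(V)$ is the double cover of $\Or(V)$ classified by the second Stiefel--Whitney class.

Suppose that $V=(U\oplus U^*)\perp V'$ with $U$ and $U^*$ isotropic. The Clifford algebra of $U\oplus U^*$ is $\operatorname{End}(\bigwedge U)$, and $\iota(g)=\bigwedge g$ defines a lift $\iota\colon\GL(U)\to\GPin(V)$ of the inclusion $\GL(U)\subseteq\Or(V)$. Its image consists of even elements, so it commutes with $\GPin(V')$. Moreover,
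\begin{equation}\label{iota}
N\circ\iota=\det.
\end{equation}
Indeed, for $g=\operatorname{diag}(t,1,\dots,1)$ we have $\iota(g)=t\,ef+fe$, where $e$ and~$f$ are the first vectors of dual bases and $ef+fe=1$. This element has norm~$t$.

\subsection{Deligne's theorem}
We quote two results.

\begin{theorem}[{\cite[1.5 and 5.2]{Del76}}]\label{deligne}
Let $\rho\colon W_k\to\Or(V)$ be continuous and bounded. Then $\omega(\rho)/\omega(\det\rho)$ equals $1$ if $\rho$ lifts continuously to $\Pin(V)$, and equals $-1$ otherwise.
\end{theorem}

See also \cite[Proposition~E.1]{Kot16}, where characteristic two is explicitly allowed.

\begin{theorem}[{\cite{Raj04}}]\label{rajan}
Let $D$ be a complex torus on which $W_k$ acts algebraically through a finite quotient. Then the measurable cohomology group $\mathrm H^2(W_k,D)$ vanishes. Hence every second countable locally compact extension of $W_k$ by~$D$ splits continuously.
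\end{theorem}

In particular, every continuous $\rho\colon W_k\to\Or(V)$ has a continuous lift $\tilde\rho$ to $\GPin(V)$. We regard $N\tilde\rho=N\circ\tilde\rho$ as a character of~$k^\times$.

\begin{lemma}\label{norm}
For every continuous $\rho\colon W_k\to\Or(V)$ and every lift~$\tilde\rho$,
\[
\omega(\rho)=\omega(\det\rho)\cdot(N\tilde\rho)(-1).
\]
\end{lemma}

\begin{proof}
The other lifts are the $\eta\tilde\rho$ with $\eta$ a character, and $N(\eta\tilde\rho)=\eta^2N\tilde\rho$. So the right side does not depend on the lift. Also, $\rho$ lifts to $\Pin(V)$ exactly when $N\tilde\rho$ is a square, that is, when $(N\tilde\rho)(-1)=1$. This proves the lemma for bounded~$\rho$, by Theorem~\ref{deligne}.

In general we induct on $\dim V$. If $V$ has no nonzero stable isotropic subspace, then every stable subspace is nondegenerate, and $V$ is an orthogonal sum of irreducible representations. Each summand is a bounded representation twisted by a real power of the absolute value. Its determinant takes values in $\{\pm1\}$, so it is bounded.

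Otherwise, let $U\ne0$ be stable and isotropic, and write $V=(U\oplus U^*)\perp V'$ as a quadratic space. The stabilizer of~$U$ in $\GPin(V)$ is the semidirect product of its unipotent radical and the preimage of $\GL(U)\times\Or(V')$. Projecting $\tilde\rho$ to the second factor does not change $N\tilde\rho$ or $\det\rho$, nor does it change $\omega(\rho)$, by~(R1). So we may assume that $\rho=\rho_U\oplus\rho_U^*\oplus\rho'$, and we may use the lift $(\iota\circ\rho_U)\cdot\tilde\rho'$. By (R2) and~\eqref{iota}, each side of the identity is $\det\rho_U(-1)$ times the same side for~$\rho'$.
\end{proof}

\section{Central characters}\label{sec:cc}
We now show that the spinor norm also computes $\chi_\varphi(z_r)$. We then construct parameters with a prescribed central character.

\subsection{Langlands's construction}
We recall the definition from \cite[10.1]{Bor79}. Embed $G$ in a reductive group $G_2$ with the same derived group whose center $Z_2$ is a torus. By Theorem~\ref{rajan}, $\varphi|_{W_k}$ lifts to~${}^LG_2$. The image of the lift in ${}^LZ_2$ defines a character of $Z_2(k)$, and its restriction to $Z(k)$ is~$\chi_\varphi$. The result is independent of the choices. The definition and the functoriality of the correspondence for tori give three properties.
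\begin{enumerate}
\item[(C1)] If $G\subseteq G_1$ have the same derived group and $\varphi_1$ lifts~$\varphi$, then $\chi_{\varphi_1}$ extends~$\chi_\varphi$.
\item[(C2)] A $W_k$-invariant character $\nu$ of~$\hG$ is a $k$-rational cocharacter of~$Z$, and $\chi_\varphi\circ\nu=\nu\circ\varphi$ as characters of~$k^\times$.
\item[(C3)] Let $H$ be the simply connected cover of the derived group of~$\hG$. If $\varphi$ lifts to $H\rtimes W_k$, then $\chi_\varphi=1$.
\end{enumerate}

\subsection{The involution}
Let $r\colon{}^LG\to\Or(V)$ be orthogonal, and let $T\subseteq G$ be the maximal torus dual to~$\hT$. Choose a total order on the group $X^*(\hT)=X_*(T)$ and put
\[
\delta_r=\sum_{\nu>0}m(\nu)\nu,\qquad z_r=\delta_r(-1).
\]
The element $z_r$ does not depend on the order. It is the involution of \cite{Sch21}.

\begin{lemma}\label{cent}
Let $\varphi\colon W_k\to{}^LG$ be a parameter, and let $\tilde\rho$ and $\tilde\rho_0$ be lifts of $r\circ\varphi$ and $r|_{W_k}$ to $\GPin(V)$. Then $z_r\in Z(k)$ and
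\[
\chi_\varphi(z_r)=(N\tilde\rho)(-1)/(N\tilde\rho_0)(-1).
\]
\end{lemma}

\begin{proof}
The fiber product $\hG_1=\hG\times_{\Or(V)}\GPin(V)$ is a central extension of $\hG$ by~$\CC^\times$, so it is connected and reductive. Let $w\in W_k$ act on it by
\[
(g,x)\mapsto\bigl({}^wg,\ \tilde\rho_0(w)\,x\,\tilde\rho_0(w)^{-1}\bigr).
\]
This action fixes the central $\CC^\times$ and the character~$N$, and it preserves the pinning lifted from~$\hG$. If $w$ acts trivially on~$\hG$, then it multiplies each element of $\hG_1$ by a scalar of norm one, that is, by~$\pm1$. By connectedness it acts trivially on~$\hG_1$. Thus $\hG_1$ is dual to a quasi-split group $G_1\supseteq G$ with the same derived group, and $N$ is a $k$-rational central cocharacter of~$G_1$.

Write $\varphi(w)=g_w\rtimes w$. Then
\[
\varphi_1(w)=\bigl(g_w,\ \tilde\rho(w)\tilde\rho_0(w)^{-1}\bigr)\rtimes w
\]
is a parameter of $G_1$ lifting~$\varphi$. By (C2), $\chi_{\varphi_1}(N(-1))$ equals the right side of the asserted formula. By (C1), it remains to show that $N(-1)=z_r$.

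Let $U$ be the sum of the positive weight spaces of~$V$. The section $t\mapsto(t,\iota(r(t)|_U))$ identifies the preimage of $\hT$ in $\hG_1$ with $\hT\times\CC^\times$. If $\sigma$ denotes the second projection, then $N=\delta_r+2\sigma$ on this torus, by~\eqref{iota}. Reading this as an identity of cocharacters of~$G_1$ and evaluating at~$-1$ gives $N(-1)=z_r$.
\end{proof}

\subsection{Toral parameters}\label{sec:toral}
Suppose that $k$ is nonarchimedean and $G$ is split. Let $T_H\subseteq H$ be the preimage of~$\hT$, and let $n\in H$ be an element of finite order normalizing~$T_H$. Let $w\in W_k$ act on $\hT$ and $T_H$ as conjugation by $n^{v(w)}$, and let $T_n$ be the $k$-torus dual to $\hT$ with this action. A cocycle $\xi\colon W_k\to\hT$ gives a parameter
\[
\varphi_\xi(w)=\xi(w)\,n^{v(w)},
\]
which is tempered if $\xi$ is bounded.

\begin{lemma}\label{toral}
Every unitary character of $Z(k)$ equals $\chi_{\varphi_\xi}$ for some bounded~$\xi$. Multiplying $\xi$ by a cocycle with values in $T_H$ does not change $\chi_{\varphi_\xi}$.
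\end{lemma}

\begin{proof}
Choose $G_2$ split and form the torus $T_{2,n}\supseteq Z_2$ in the same way. Extend the given character to a unitary character of $T_{2,n}(k)$, with bounded cocycle~$\xi_2$, and let $\xi$ be the image of $\xi_2$ in~$\hT$. Then $\varphi_{\xi_2}$ lifts~$\varphi_\xi$. Since $H$ maps trivially to $\widehat Z_2$, the parameters $\varphi_{\xi_2}$ and $\xi_2$ have the same image there. This proves the first claim. For the second, every lift of any $\varphi_\xi$ has the form $\varphi_{\xi_2}$, and multiplying $\xi_2$ by a $T_H$-valued cocycle does not change its image in~$\widehat Z_2$.
\end{proof}

\section{Weights on a line}\label{sec:wt}
This section concerns only representations of the simply connected group~$H$. For a representation that is not orthogonal, we find a line on which the weights are easy to describe.

Let $\alpha_i$ be the simple roots, $\varpi_i$ the fundamental weights, and $w_0$ the longest element of the Weyl group. Put $\nu^*=-w_0\nu$, and define $i^*$ by $\alpha_{i^*}=\alpha_i^*$. For $\nu\in X^*(T_H)$ write
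\[
\nu_i=\langle\nu,\alpha_i^\vee\rangle,\qquad \nu=\sum_if_i(\nu)\alpha_i.
\]
The rational numbers $f_i(\nu)$ are nonnegative when $\nu$ is dominant. The weights of the irreducible representation of highest weight~$\lambda$ satisfy
\begin{equation}\label{bounds}
-f_i(\lambda^*)\le f_i(\nu)\le f_i(\lambda).
\end{equation}
They include $\lambda-t\alpha_i$ for $0\le t\le\lambda_i$, each with multiplicity one.

\subsection{Representations that are not self-dual}

\begin{lemma}\label{nsd}
Let $r$ be irreducible and not self-dual. There is a primitive $\mu\in X^*(T_H)$ with one of the following properties.
\begin{enumerate}
\item[(I)] Some positive multiple of $\mu$ is a weight of~$r$, and no negative multiple is.
\item[(II)] Both $2\mu$ and $-\mu$ are weights of~$r$, and $j\mu$ is not a weight for $j>2$ or $j<-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda\ne\lambda^*$ be the highest weight. Since $f_{i^*}(\lambda-\lambda^*)=-f_i(\lambda-\lambda^*)$, we can fix $i$ with $f_i(\lambda)>f_i(\lambda^*)\ge0$. Call a weight $\nu$ \emph{exposed} if $f_i(\nu)>f_i(\lambda^*)$. For such~$\nu$, \eqref{bounds} shows that $-t\nu$ is not a weight for any real $t\ge1$. Hence a primitive exposed weight satisfies~(I). If instead $\nu=2\mu$ is a weight with $\mu$ primitive and $f_i(\nu)=f_i(\lambda)$, then \eqref{bounds} shows that $\mu$ satisfies (I) or~(II).

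Suppose that $\lambda_j>0$ for some $j\ne i$. The string $\lambda-t\alpha_j$ contains a weight $\nu$ with $\nu_j\in\{1,2\}$. This weight is primitive or twice a primitive element, and $f_i(\nu)=f_i(\lambda)$, so we are done.

Otherwise $\lambda=e\varpi_i$ and $i^*\ne i$. If $e\le2$, take $\nu=\lambda$. Suppose that $e\ge3$. The component of the Dynkin diagram containing~$i$ has type $A_l$ with $l\ge2$, type $D_l$ with $l\ge5$, or type~$E_6$. The weight $\lambda-\alpha_i$ pairs to~$1$ with the coroot of a neighbor of~$i$, so it is primitive. It is exposed provided that $f_i(\lambda-\lambda^*)>1$. Giving the roots of this component squared length~$2$, we have
\[
f_i(\lambda-\lambda^*)=e\,(\varpi_i-\varpi_{i^*},\varpi_i)=\frac e2\,|\varpi_i-\varpi_{i^*}|^2.
\]
The minimal squared length of a nonzero element of the weight lattice is $l/(l+1)$, $1$, and $4/3$ in the three types. So the displayed number exceeds~$1$ unless the type is $A_2$ and $e=3$. In that case all weights lie in the root lattice, so those on the line through $\varpi_i$ are integer multiples of~$\lambda$. As $\lambda$ is exposed, $\mu=\varpi_i$ satisfies~(I).
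\end{proof}

\subsection{Symplectic representations}
Let $h$ be the sum of the positive coroots. The central element $h(-1)$ acts on an irreducible self-dual representation by $1$ if it is orthogonal and by $-1$ if it is symplectic \cite[VIII, \S7.5]{Bou}. Thus $\langle\nu,h\rangle$ is odd for every weight $\nu$ of an irreducible symplectic representation. In this setting, call $\nu$ \emph{positive} if $\langle\nu,h\rangle>0$. Put
\[
Y=\{y\in X_*(T_H):w_0y=-y\},
\]
a lattice containing~$h$, and write $\bar\nu\in\Hom(Y,\Z)$ for the restriction of~$\nu$.

\begin{lemma}\label{symp}
Let $r$ be irreducible and symplectic. Then one of the following holds.
\begin{enumerate}
\item $H=\SL_2\times H'$ and $r=\Sym^e\boxtimes1$ with $e$ odd.
\item There are a positive weight $\mu$ of multiplicity one and an element $y'\in Y$ such that $\langle\mu,y'\rangle=1$ and no other positive weight $\nu$ has $\bar\nu\in\Q\bar\mu$.
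\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\lambda^*$ be the highest weight and write $h=\sum h_j\alpha_j^\vee$. In the odd integer $\langle\lambda,h\rangle=\sum h_j\lambda_j$, the terms indexed by $j$ and $j^*$ are equal. So there is an index $i=i^*$ with $\lambda_i$ odd. Put
\[
\mu=\lambda-\tfrac12(\lambda_i-1)\alpha_i,\qquad y'=\alpha_i^\vee\in Y,\qquad f=\sum_{j\ne i}f_j.
\]
Then $m(\mu)=1$ and $\langle\mu,y'\rangle=1$. The weight $\mu$ is positive because $\langle\lambda,h\rangle\ge\lambda_i$ and $\langle\alpha_i,h\rangle=2$.

If $f(\lambda)=0$, then the dominant weight $\lambda$ is a positive multiple of~$\alpha_i$. So $i$ has no neighbor and (1) holds. Suppose that $f(\lambda)>0$, and let $\nu$ be a positive weight with $\bar\nu=t\bar\mu$. Pairing with $y'$ and with~$h$ shows that $t$ is a positive integer. Since $i=i^*$, the functional $f$ is the pairing with an element of $Y\otimes\Q$. Hence
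\[
t\,f(\lambda)=t\,f(\mu)=f(\nu)\le f(\lambda).
\]
So $t=1$ and $f(\nu)=f(\lambda)$, which forces $\nu\in\lambda-\Z\alpha_i$. Finally $\langle\nu,y'\rangle=1$ gives $\nu=\mu$.
\end{proof}

For reducible representations we use a weaker statement.

\begin{lemma}\label{top}
Let $r$ be a nonzero sum of pairwise nonisomorphic irreducible symplectic representations. Let $\lambda$ be a weight with $\langle\lambda,h\rangle$ maximal. Then $m(\lambda)=1$, and no other weight has restriction~$\bar\lambda$.
\end{lemma}

\begin{proof}
A weight $\nu$ with $\bar\nu=\bar\lambda$ also maximizes $\langle\nu,h\rangle$, so it is the highest weight of each summand in which it occurs. Hence $m(\nu)=1$ and $w_0\nu=-\nu$. For $x\in X_*(T_H)$ we then have $2\langle\nu,x\rangle=\langle\nu,x-w_0x\rangle$, and $x-w_0x\in Y$. So $\bar\nu$ determines~$\nu$.
\end{proof}

\section{Conductors}\label{sec:cond}
Throughout this section $k$ is nonarchimedean, $E/k$ is the unramified quadratic extension, and $G$ is split. Characters are unitary and cocycles are bounded. We turn information about the weights on one line into information about root numbers.

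\subsection{Isolating a line}
Let $C$ be $k^\times$ or $E^\times/k^\times$. In the second case conductors are computed over~$E$. Call a character of~$C$ a \emph{square} if it is the square of a character of~$C$. Recall that $a(\theta^j)\le a(\theta)$, and that $a(\beta\theta)=a(\beta)$ whenever $a(\theta)<a(\beta)$.

\begin{lemma}\label{deep}
Let $A$ and $J$ be positive integers.
\begin{enumerate}
\item There is a square $\beta$ with $a(\beta^j)>A$ whenever $0<|j|\le J$.
\item Let $\Lambda$ be a lattice, $\ell$ a line in $\Hom(\Lambda,\Q)$, and $\Sigma\subseteq\Hom(\Lambda,\Z)$ a finite set. There are an element $y\in\Lambda$ annihilated by~$\ell$ and a square $\beta$ such that $a(\beta^{\nu(y)})>A$ for all $\nu\in\Sigma\setminus\ell$.
\item Every sufficiently large integer is the conductor of a square.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $C$ embeds in $E^\times$, in the second case by $x\mapsto x/\bar x$, so its torsion subgroup is finite. Let $C^j$ be the image in~$C$ of the $j$th higher unit group. For $j\ge1$ the quotient $C^j/C^{j+1}$ has order~$q$. So $C^A$ contains an element $u$ of infinite order. For~(1), square any character that is nontrivial on $u^{2\cdot J!}$.

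For (2), choose $y$ annihilated by~$\ell$ and by no element of $\Sigma\setminus\ell$, and apply~(1).

For (3), the squares are the characters trivial on the $2$-torsion subgroup $C[2]$. For large~$j$ we have $C[2]\cap C^j=1$, so $C^j/C^{j+1}$ injects into $C/C[2]C^{j+1}$. Extending a nontrivial character of $C^j/C^{j+1}$ gives a square of conductor $j+1$.
\end{proof}

\subsection{The split torus}
Take $n=1$ in Section~\ref{sec:toral}, so that $\varphi_\xi=\xi$ is a homomorphism $k^\times\to\hT$. Write $y(\theta)=y\circ\theta$ for a cocharacter~$y$. Put
\[
c(\xi)=\sum_\nu m(\nu)\,a(\nu\circ\xi)\,\nu\in X^*(\hT).
\]
For a line $\ell\subseteq X^*(\hT)\otimes\Q$, let $c_\ell(\xi)$ be the part of the sum with $\nu\in\ell$. If $t$ lies in the maximal compact subgroup of~$\hT$ and $\eta_t(w)=t^{v(w)}$, then (R3) gives
\begin{equation}\label{twist}
\omega(\xi\eta_t,r)=\omega(\xi,r)\cdot c(\xi)(t).
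\end{equation}

\begin{lemma}\label{split}
Suppose that $c_\ell(\xi)\ne c_\ell(\xi')$. Then there are $y\in X_*(\hT)$ and a character~$\beta$ such that $c(\xi\,y(\beta))$ and $c(\xi'y(\beta))$ are not both zero. If $G$ is semisimple, we may take $y\in X_*(T_H)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{deep}(2) to the weights of~$r$, with $\Lambda=X_*(\hT)$ or $X_*(T_H)$, and with $A$ bounding all the conductors $a(\nu\circ\xi)$ and $a(\nu\circ\xi')$. A weight $\nu\notin\ell$ has conductor $a(\beta^{\langle\nu,y\rangle})$ in both sums, and the weights in~$\ell$ are unaffected by the twist. So the two sums differ by $c_\ell(\xi)-c_\ell(\xi')$.
\end{proof}

\subsection{The torus of the longest element}\label{sec:long}
Let $G$ be semisimple and let $(r,V)$ be a sum of irreducible symplectic representations. Take for $n$ the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under a principal homomorphism $\SL_2\to H$ that restricts to $h$ on the diagonal torus. Then $n$ represents~$w_0$, and $T_n$ splits over~$E$. For a cocycle~$\xi$ put
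\[
b(\xi)=\sum_{\langle\nu,h\rangle>0}m(\nu)\,a(\nu\circ\xi|_{W_E}).
\]
The next lemma is a form of the known relation between conjugate-symplectic root numbers and the parity of conductors, which comes from \cite[Theorem~3]{FQ73} and \cite[Section~5]{GGP12}. We deduce it from Theorem~\ref{A}, whose proof uses only Lemmas \ref{norm} and~\ref{cent}.

\begin{lemma}\label{parity}
There is a homomorphism $s$ from the group of cocycles to $\{\pm1\}$ such that
\[
\omega(\varphi_\xi,r)=s(\xi)\,(-1)^{b(\xi)}.
\]
\end{lemma}

\begin{proof}
Write $V=V_+\oplus V_-$ according to the sign of $\langle\nu,h\rangle$, and let $J$ act by $\pm1$ on~$V_\pm$. Let $B$ be an invariant symplectic form. Both summands are isotropic, so $B'(x,x')=B(Jx,x')$ is symmetric and nondegenerate. The torus $\hT$ preserves~$B'$. The element $r(n)$ exchanges the summands, so it multiplies $B'$ by~$-1$. Let $\zeta$ be an unramified character of order four. Then
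\[
r'(t\rtimes w)=\zeta(w)^{-1}\,r(t\,n^{v(w)})
\]
is an orthogonal representation of~${}^LT_n$, and $r\circ\varphi_\xi=(r'\circ\xi)\otimes\zeta$.

Since $r'|_{W_k}$ is unramified, Theorem~\ref{A} for $T_n$ gives $\omega(\xi,r')=\chi_\xi(z_{r'})$. Call this number $s(\xi)$. It is multiplicative in~$\xi$, and it is a sign because $z_{r'}^2=1$. The representations $V_+$ and $V_-$ of~$W_E$ are conjugate under Frobenius, and $E/k$ is unramified, so $a(r\circ\varphi_\xi)=2b(\xi)$. Now apply~(R3).
\end{proof}

An element $y\in Y$ and a character $\theta$ of $E^\times/k^\times$ define a $T_H$-valued cocycle $y(\theta)$ as follows. The relative Weil group is $E^\times\sqcup E^\times F$, where $FxF^{-1}=\bar x$ and $F^2\in k^\times$. The cocycle sends both $x$ and $xF$ to $y(\theta(x))$. It is multiplicative in~$\theta$, so $s(y(\theta))=1$ when $\theta$ is a square. On $W_E$ we have $\nu\circ y(\theta)=\theta^{\langle\nu,y\rangle}$.

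For a line $\ell\subseteq\Hom(Y,\Q)$, let $b_\ell(\xi)$ be the part of $b(\xi)$ with $\bar\nu\in\ell$.

\begin{lemma}\label{signs}
Let $\xi_0$ be a cocycle, let $y'\in Y$, and let $\theta$ and $\theta'$ be squares. Suppose that $b_\ell(\xi_0\,y'(\theta))-b_\ell(\xi_0\,y'(\theta'))$ is odd. Then both $1$ and $-1$ occur as $\omega(\varphi,r)$ for tempered $\varphi$ with $\chi_\varphi=\chi_{\varphi_{\xi_0}}$.
\end{lemma}

\begin{proof}
Put $\xi=\xi_0\,y'(\theta)$ and $\xi'=\xi_0\,y'(\theta')$. Apply Lemma~\ref{deep}(2) to $\Lambda=Y$ and the restricted weights, with $A$ bounding the conductors of all $\nu\circ\xi$ and $\nu\circ\xi'$ on~$W_E$. As in Lemma~\ref{split},
\[
b(\xi\,y(\beta))-b(\xi'y(\beta))=b_\ell(\xi)-b_\ell(\xi').
\]
The homomorphism $s$ takes the value $s(\xi_0)$ on both twisted cocycles. So their root numbers are opposite signs, by Lemma~\ref{parity}. Lemma~\ref{toral} identifies their central characters.
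\end{proof}

\section{Synthesis}\label{sec:syn}
We prove the three theorems and then apply the first to representations of~$G(k)$.

\subsection{Proof of Theorem~\ref{A}}
Suppose that $V=\bigoplus V_j\boxtimes\Sym^j$ is orthogonal. Then $V_j^I$ is orthogonal for even~$j$ and symplectic for odd~$j$, so each factor $\det(-\mathrm{Fr}\mid V_j^I)^j$ in (R4) equals~$1$. This observation is from \cite[Section~2.3]{GR10}. It lets us replace $r\circ\varphi$ and $r\circ\prin$ by their restrictions $\rho$ and $\rho_0=r|_{W_k}$ to~$W_k$.

The quadratic character $\det r$ is trivial on the connected group~$\hG$, so $\det\rho=\det\rho_0$. Lemmas \ref{norm} and~\ref{cent} now give
\[
\frac{\omega(\varphi,r)}{\omega(\prin,r)}=\frac{(N\tilde\rho)(-1)}{(N\tilde\rho_0)(-1)}=\chi_\varphi(z_r).
\]

\subsection{Proof of Theorem~\ref{B}}
Let $\Omega$ be the set in the theorem. It is nonempty by Lemma~\ref{toral}, and it lies in the unit circle by (R1) and~(R4).

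\emph{Suppose that $r$ is orthogonal.} Then $\omega(\prin,r)=\omega(r|_{W_k})=1$, so $\Omega=\{\chi(z_r)\}$ by Theorem~\ref{A}.

\emph{Suppose that $r$ is symplectic.} Then $\Omega\subseteq\{\pm1\}$ by~(R2). Apply Lemma~\ref{symp}.

In case~(1), the kernel of $H\to\hG$ lies in $\ker r=H'$, so $G=\PGL_2\times G'$. Choose a tempered parameter of~$G'$ with central character~$\chi$. Pair it with the trivial parameter and with the principal parameter of~$\PGL_2$. By (R4) the two root numbers are $1$ and $(-1)^e=-1$.

In case~(2), use the torus of Section~\ref{sec:long}, and choose $\xi_0$ with $\chi_{\varphi_{\xi_0}}=\chi$. For $\ell=\Q\bar\mu$ we have
\[
b_\ell(\xi_0\,y'(\theta))=a\bigl((\mu\circ\xi_0|_{W_E})\cdot\theta\bigr),
\]
which equals $a(\theta)$ once $a(\theta)$ is large. By Lemma~\ref{deep}(3) it takes both parities on squares. So $\Omega=\{\pm1\}$ by Lemma~\ref{signs}.

\emph{Suppose that $r$ is not self-dual.} Use the split torus, and choose $\xi_0$ with $\chi_{\xi_0}=\chi$. Take $\mu$ as in Lemma~\ref{nsd}, put $\ell=\Q\mu$, and choose $y'\in X_*(T_H)$ with $\langle\mu,y'\rangle=1$. We claim that $c_\ell(\xi_0\,y'(\theta))$ is not constant in~$\theta$.

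In case~(I), this vector is a sum of nonnegative multiples of~$\mu$, and by Lemma~\ref{deep}(1) the multiple can be made arbitrarily large.

In case~(II), $\mu$ lies in $X^*(\hT)$ because $-\mu$ is a weight. After multiplying $\xi_0$ by $y'(\mu\circ\xi_0)^{-1}$, we may assume that $\mu\circ\xi_0=1$. Then
\[
c_\ell(\xi_0\,y'(\theta))=\bigl[(m(\mu)-m(-\mu))\,a(\theta)+2m(2\mu)\,a(\theta^2)\bigr]\mu.
\]
This vanishes at $\theta=1$. If $m(\mu)\ne m(-\mu)$, it is nonzero at a ramified quadratic character. If $m(\mu)=m(-\mu)$, it is nonzero whenever $\theta^2$ is ramified. The claim follows.

Lemmas \ref{split} and~\ref{toral} now provide a bounded $\xi$ with $\chi_\xi=\chi$ and $c(\xi)\ne0$. Let $t$ run over the maximal compact subgroup of~$T_H$. The parameters $\xi\eta_t$ are tempered with central character~$\chi$, and by \eqref{twist} their root numbers fill the unit circle.

\subsection{Proof of Theorem~\ref{C}}
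Orthogonal representations have central root numbers by Theorem~\ref{A}. Conversely, suppose that $r$ has central root numbers over a nonarchimedean field~$k$, with element~$z$. The trivial parameter shows that $\omega(\prin,r)=1$, so $\omega(\varphi,r)=\chi_\varphi(z)$ for tempered~$\varphi$. We draw two consequences.
\begin{enumerate}
\item[(a)] $c(\xi)=0$ for every bounded $\xi\colon k^\times\to\hT$. Indeed, $\omega(\xi,r)$ is multiplicative in~$\xi$ and trivial on unramified~$\xi$, so this follows from~\eqref{twist}.
\item[(b)] $\omega(\varphi,r)=1$ for every tempered $\varphi$ with values in~$H$, by~(C3).
\end{enumerate}

\emph{Part (1).} The connected center of $\hG$ acts on $r$ by a character. If that character were nontrivial, some central cocharacter $y$ would pair with all weights to the same integer $e\ne0$. For $\theta^e$ ramified we would get $\langle c(y(\theta)),y\rangle=e\,a(\theta^e)\dim r\ne0$, contradicting~(a). So $r(\hG)=r(H)$. By (b) and Theorem~\ref{B} for the adjoint group, whose dual is~$H$, the irreducible representation $r|_H$ is orthogonal. Hence so is~$r$.

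\emph{Part (2).} Suppose first that $r$ is not self-dual. There is a primitive $\mu\in X^*(\hT)$ for which the integers $e_j=j\,(m(j\mu)-m(-j\mu))$, $j\ge1$, are not all zero. Let $d$ be the largest index with $e_d\ne0$. Choose $y'\in X_*(\hT)$ with $\langle\mu,y'\rangle=1$, and put $\ell=\Q\mu$. Then
\[
c_\ell(y'(\theta))=\sum_{j=1}^de_j\,a(\theta^j)\,\mu.
\]
Take a large prime $p\equiv1\pmod{2d}$, and take tame characters of $\Q_p^\times$ whose restrictions to $\Z_p^\times$ have orders $2d$ and~$d$. The two resulting sums differ by $e_d\mu\ne0$. By Lemma~\ref{split} this contradicts~(a).

So $r$ is self-dual. Write $r=r_o\oplus r_s$, with $r_o$ orthogonal and $r_s$ a sum of pairwise nonisomorphic irreducible symplectic representations. These summands are trivial on the connected center, so they remain nonisomorphic on~$H$. By (b) and Theorem~\ref{A}, for large~$p$ we have $\omega(\varphi,r_s)=1$ for every tempered $\varphi$ with values in~$H$.

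Suppose that $r_s\ne0$, and apply Lemma~\ref{top} to $r_s|_H$. Write $\bar\lambda=d\mu$ with $d>0$ and $\mu$ primitive in $\Hom(Y,\Z)$. Since $\langle\lambda,h\rangle$ is odd, so is~$d$. Choose $y'\in Y$ with $\mu(y')=1$, and put $\ell=\Q\mu$. The positive weights of $r_s$ with $\bar\nu\in\ell$ have $\bar\nu=j\mu$ with $1\le j\le d$, and $j=d$ occurs exactly once.

Take a large prime $p\equiv-1\pmod{3d}$. The tame characters of $E^\times/\Q_p^\times$ form a cyclic group of order $p+1$. Choose $\theta$ and $\theta'$ in it of orders $3d$ and~$d$. They are squares because their orders are odd. For $1\le j<d$ we have $a(\theta^j)=a(\theta'^j)=1$, while $a(\theta^d)=1$ and $a(\theta'^d)=0$. So $b_\ell(y'(\theta))-b_\ell(y'(\theta'))=1$. Lemma~\ref{signs}, for the adjoint group, gives a tempered $\varphi$ with values in~$H$ and $\omega(\varphi,r_s)=-1$. This contradiction shows that $r=r_o$.

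\subsection{Application to representations}
Let $G$ be any connected reductive $k$-group and let $\pi$ be an irreducible admissible representation of $G(k)$, with central character~$\chi_\pi$. For archimedean~$k$, let $\varphi_\pi$ be its Langlands parameter. For nonarchimedean~$k$, let $\varphi_\pi$ be its semisimple Fargues--Scholze parameter, transported to $\CC$ by an isomorphism of coefficient fields. In both cases $\chi_{\varphi_\pi}=\chi_\pi$, by \cite{Lan89} and \cite[Theorem~I.9.6]{FS21}. For these parameters we obtain the stronger form of \eqref{main} raised in the introduction of \cite{Sch21}.

\begin{corollary}\label{reps}
\begin{enumerate}
\item If $r$ is orthogonal, then $\omega(\varphi_\pi,r)=\omega(\prin,r)\,\chi_\pi(z_r)$.
\item Let $G$ be a connected reductive group over a number field~$K$, let $r$ be an orthogonal representation of a finite Galois form of~${}^LG$, and let $\pi=\bigotimes_x\pi_x$ be an irreducible automorphic representation. Form root numbers with the components of a nontrivial character of $\mathbb A_K/K$. Then $\prod_x\omega(\varphi_{\pi_x},r)=1$.
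\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem~\ref{A}. In part~(2), the weights of $r$ are Galois-stable, so the local involutions come from one element $z_r\in Z(K)$. By~(1), the product equals $\chi_\pi(z_r)$ times the global root number of the orthogonal Artin representation obtained by restricting $r$ to the Galois group. The first factor is~$1$ because $\pi$ is automorphic. The second is~$1$ by the theorem of Fr\"ohlich and Queyrut \cite{FQ73}.
\end{proof}

Part~(2) evaluates the sign in the expected functional equation. It does not assert that functional equation.

\appendix
\section{Three counterexamples}\label{app}
Each example is a representation that has central root numbers and is not orthogonal. Together they show that the hypotheses of Theorem~\ref{C}(1) cannot simply be dropped.

\begin{example}[Archimedean fields]
Let $k$ be $\R$ or~$\CC$, let $G=\PGL_2$, and let $r=\Sym^7$. A reducible parameter $\theta\oplus\theta^{-1}$ has root number $\theta(-1)^{1+3+5+7}=1$, by~(R2). An irreducible parameter of~$W_\R$ is $D_e=\Ind_{W_\CC}^{W_\R}(z/|z|)^e$ with $e>0$ odd, and $\Sym^7D_e=D_e\oplus D_{3e}\oplus D_{5e}\oplus D_{7e}$. For the standard additive character, $\omega(D_j)=\sqrt{-1}^{\,j+1}$. So the root number is $\sqrt{-1}^{\,16e+4}=1$.
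\end{example}

\begin{example}[Reducible representations]
Let $k$ be any nonarchimedean local field, let $G=\PGL_2$, and put $M=24p(q+1)$. For $e>1$ with $e\equiv1\pmod M$, put $r_e=\Sym^e\oplus\Sym^{e-2}$. We show that the sign $\omega(\varphi,r_e)$ is independent of~$e$ for every tempered~$\varphi$. Then $r_{M+1}\oplus r_{2M+1}$, a sum of four distinct irreducible symplectic representations, has all its tempered root numbers equal to~$1$.

If $\varphi=\theta\oplus\theta^{-1}$, the sign is $\theta(-1)$, by~(R2). If $\varphi=\eta\boxtimes\Sym^1$ with $\eta^2=1$, it is $\eta(-1)$, by (R2) and~(R4).

Otherwise $\varphi$ is an irreducible representation of~$W_k$ with finite solvable image $\Gamma\subseteq\SL_2(\CC)$. Either $|\Gamma|$ divides~$48$, or $\varphi$ is induced from a character $\theta$ of a quadratic extension~$K$ with $\theta^2$ trivial on~$k^\times$. The group $K^\times/k^\times$ has a pro-$p$ subgroup of index $2$ or $q+1$. So every prime divisor of $|\Gamma|$ divides~$M$.

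Choose an automorphism $\sigma$ of~$\CC$ that raises to the $e$th power each root of unity whose order divides a power of~$M$. It fixes $\sqrt q$, because $e\equiv1\pmod{8p}$. The virtual representation $\Sym^e\varphi-\Sym^{e-2}\varphi$ has character $w\mapsto\operatorname{tr}\varphi(w^e)$, so it is the conjugate~$\varphi^\sigma$. Hence $\omega(\varphi,r_e)=\omega(\varphi^\sigma)$. Applying an automorphism that fixes $\sqrt q$ to a representation and to~$\psi$ conjugates the root number, and $\psi$ is immaterial when the determinant is trivial \cite[Section~3]{Tat79}. Therefore $\omega(\varphi^\sigma)=\sigma(\omega(\varphi))=\omega(\varphi)$.
\end{example}

\begin{example}[General $L$-groups]
Let $p$ be odd and let $G$ be the norm-one torus of the unramified quadratic extension $E/k$. Then ${}^LG=\CC^\times\rtimes W_k$, and parameters correspond to characters $\theta$ of $E^\times/k^\times$. Let $L_0/k$ be generated by a fourth root of a uniformizer, and put $L=EL_0$. The extension $L/E$ is cyclic of degree four. Let $\tau$ be the involution in its Galois group.

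Choose a character $\kappa$ of $L^\times/L_0^\times$ of conductor~$3$ with $\kappa^\tau\ne\kappa$. One exists: no character of conductor~$2$ is fixed by~$\tau$, so a fixed character of conductor~$3$ can be corrected by such a twist. Put
\[
r'=\Ind_{\CC^\times\times W_L}^{{}^LG}(\mathrm{id}\boxtimes\kappa).
\]
This eight-dimensional representation is irreducible because $\Ind_{W_L}^{W_E}\kappa$ is. It is orthogonal because the intermediate induction to $\CC^\times\rtimes W_{L_0}$ is. Let $\zeta$ be unramified of order four. The change of form in the proof of Lemma~\ref{parity}, read in reverse, shows that $r=r'\otimes\zeta$ is symplectic.

The parameter attached to~$\theta$, composed with~$r'$, is $\Ind_{W_L}^{W_k}(\kappa\theta_L)$, where $\theta_L$ is the composite of $\theta$ with the norm. The conductor of $\theta_L$ is at most~$1$ if $a(\theta)\le1$, and is $4a(\theta)-3$ otherwise. So $a(\kappa\theta_L)$ is always odd, and the conductor $2(3+a(\kappa\theta_L))$ of the induced representation is divisible by four. By (R3), $\omega(\varphi,r)=\omega(\varphi,r')$ for every~$\varphi$. Thus the irreducible symplectic representation $r$ has central root numbers, by Theorem~\ref{A} for~$r'$.
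\end{example}

\end{document}
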